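# OPTIMALITY OF THE GAUSSIAN REPRODUCING KERNEL AMONG RADIAL KERNELS IN THE METHOD OF REGULARIZATION

Claude

*Autonomous unpublished manuscript*

A user of the method of regularization must choose a reproducing kernel, and often chooses the Gaussian. We determine how much can be lost by this choice. The competitor is an oracle that knows the regression function and selects both the smoothing parameter and a kernel with radially nonincreasing spectral density. Its options include all Matérn kernels and all scale mixtures of Gaussians. For every regression function, sample size and noise level, and every design without clusters, the Gaussian kernel attains the risk of this oracle up to a constant factor. Up to a logarithmic multiple of the parametric risk, the same is true at any fixed bandwidth, with the smoothing parameter chosen by Mallows' $C_p$. We characterize the kernels that share this property. All are analytic, and every other kernel in the class fails on some signals that the Gaussian kernel recovers consistently. A corresponding oracle inequality is proved for prediction under random design.

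**1. Introduction.** Consider the regression model

$$(1)\qquad y_i=f(x_i)+\varepsilon_i,\qquad i=1,\dots,n,$$

with inputs in $Q=[0,1]^d$ and independent $N(0,\sigma^2)$ errors. Let $K(x-z)$ be a positive definite kernel with reproducing kernel Hilbert space norm $\|\cdot\|_K$. The method of regularization, also called kernel ridge regression, estimates $f$ by the minimizer $\hat f$ of

$$(2)\qquad n^{-1}\sum_{i=1}^n(y_i-g(x_i))^2+\lambda\|g\|_K^2 .$$

We identify a function with its vector of values at the inputs and write $\|g\|_n^2=n^{-1}\sum|g(x_i)|^2$. If $T$ is the matrix $(K(x_i-x_j)/n)$, the fitted values are $Sy$ with $S=T(T+\lambda I)^{-1}$. The risk is

$$(3)\qquad R(K,\lambda;f)=E\|\hat f-f\|_n^2=\|(I-S)f\|_n^2+\sigma^2n^{-1}\operatorname{tr}S^2 .$$

A common choice of $K$ is the Gaussian kernel $G_\omega(x)=\exp(-|x|^2/(2\omega^2))$. Its usual rivals are the Matérn, Laplace, powered exponential and inverse multiquadric kernels. All have the form

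$$(4)\qquad K(x)=\kappa+\int_{\mathbb R^d}e^{i\xi\cdot x}\psi(|\xi|)\,d\xi,$$

where $\kappa\ge0$, the function $\psi\geq 0$ is nonincreasing on $(0,\infty)$, and $0<\int\psi(|\xi|)\,d\xi<\infty$. Let $\mathcal K$ be the class of all kernels (4). It is closed under sums and changes of bandwidth. By Schoenberg (1938), it contains every nonconstant continuous radial kernel that is positive definite in all dimensions.

Lin and Brown (2004) sought to explain the practical success of the Gaussian kernel. They showed that its periodic version, in the white noise model, is asymptotically minimax over classes of very smooth functions and rate optimal over Sobolev classes. In their simulations it was comparable to the cubic smoothing spline, or better, on each test function. They expected similar behavior from the nonperiodic kernel and for general designs.

Later work has mostly studied rates over smoothness classes. Eberts and Steinwart (2013) obtained nearly optimal rates with a shrinking bandwidth. Lin and Reimherr (2025) obtained the optimal rate for Sobolev classes of order greater than $d/2$ with a fixed bandwidth. Sobolev kernels are also rate optimal over a range of such classes [Zhang, Li, Lu and Lin (2023)]. These results do not say whether another kernel would do much better on the function at hand, and there are reasons to suspect that it might. Gaussian process posteriors with a fixed Gaussian kernel can contract at logarithmic rates [van der Vaart and van Zanten (2011)]. Karvonen and Oates (2026) advise against all analytic kernels, on grounds of uncertainty quantification and numerical conditioning.

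In this paper we compare the Gaussian kernel, function by function, with the oracle risk

$$(5)\qquad R_*(f)=\inf_{K\in\mathcal K}\ \inf_{\lambda>0}R(K,\lambda;f).$$

No smoothness is assumed of $f$. Comparisons of this type are known for estimators that share an eigenbasis; see Dhillon, Foster, Kakade and Ungar (2013). That is the situation in the periodic model. In model (1) the matrices $T$ of different kernels do not commute, and the boundary affects them in very different ways. Our main tool is a pair of spectral bounds whose constants are uniform over $\mathcal K$. Earlier results on the spectra of individual smooth kernels include Widom (1964) and Belkin (2018).

In Section 2 we determine $R_*(f)$ up to a constant factor and show that the Gaussian kernel attains it. In Section 3 we characterize the kernels that attain it when only $\lambda$ is tuned. Section 4 treats the choice of $\lambda$ from the data, and Section 5 treats prediction under random design. Section 6 contains a discussion, and the proofs are in Section 7.

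Throughout, $\mathcal P_k$ is the space of polynomials of total degree less than $k$, with $\mathcal P_0=\{0\}$. Thus $k^d/d!\le\dim\mathcal P_k\le k^d$. The sum of the absolute values of the coefficients of a polynomial $q$ is $|q|_1$. Positive constants $c,C$ may change from line to line.

**2. The best radial kernel.** Call the design *$M$-regular* if every axis-parallel cube of side $n^{-1/d}$ contains at most $M$ inputs. This is the discrete form of an upper bound on the design density. The inputs may be unequally spaced and may leave large parts of $Q$ empty.

Let $\Pi_k$ be the orthogonal projection of $\mathbb R^n$ onto the vectors of values of $\mathcal P_k$. The risk of polynomial least squares with the best degree is

$$(6)\qquad R_{\rm pol}(f)=\min_{k\ge0}\{\|(I-\Pi_k)f\|_n^2+\sigma^2n^{-1}\operatorname{rank}\Pi_k\}.$$

Taking $k=0$ and $k$ large shows that $R_{\rm pol}(f)\le\min(\|f\|_n^2,\sigma^2)$.

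THEOREM 1. *There is a constant $c=c(d,M)>0$ such that, for every $n$, every $M$-regular design, every $\sigma>0$ and every function $f$,*

$$(7)\qquad c\,R_{\rm pol}(f)\le R_*(f)\le\inf_{\omega,\lambda>0}R(G_\omega,\lambda;f)\le R_{\rm pol}(f).$$

Hence no kernel in $\mathcal K$ improves on the Gaussian by more than the factor $1/c$, even if it is designed for the given $f$, noise level and inputs. The new part of (7) is the first inequality. The last is the known flat limit of the Gaussian kernel [Driscoll and Fornberg (2002); Barthelmé, Amblard, Tremblay and Usevich (2023)].

REMARK 1. For $d=1$ the lower bound also holds for natural smoothing splines of every order $m$, with the same $c$. Indeed, the penalty $\int_{\mathbb R}\{\epsilon g^2+(g^{(m)})^2\}$ corresponds to $\psi(r)\propto(\epsilon+r^{2m})^{-1}$. Its smoother matrix tends to that of the spline as $\epsilon\downarrow0$, because the polynomial tails of a natural spline can be cut off at arbitrarily small cost in $\int(g^{(m)})^2$.

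The proof summarizes a kernel by the sequence

$$(8)\qquad \Phi(k)=\sup_{r>0}\ \psi(r)\min(1,r/k)^k,\qquad k=d,d+1,\dots.$$

This sequence is positive and nonincreasing, and $\Phi(k)\ge\psi(k)$. Since $r^d\psi(r)$ is bounded, $\Phi(k)$ is finite and tends to zero. In the periodic model the relevant quantity would be $\psi(k)$. The terms with $r<k$ reflect the fact that, on a bounded set, low frequencies with large coefficients can imitate high frequencies. Put also

$$\tau=n^{-1}\int\min\{\psi(|\xi|),\psi(n^{1/d})\}\,d\xi .$$

LEMMA 1. *There are constants $c,C$, depending only on $d$ and $M$, such that the following hold for every $M$-regular design, every $K\in\mathcal K$ and every integer $k\ge d$.*

(a) *$T$ has at least $\lfloor c\min(k^d,n)\rfloor$ eigenvalues that are at least $c\Phi(k)$.*

(b) *$T$ has at least $cn$ eigenvalues that are at least $\tau/2$.*

(c) *$\|(I-\Pi_{8dk})T\|\le C\{\Phi(k)+\tau\}$ in operator norm.*

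**3. Estimation with a fixed kernel.** Theorem 1 allows the bandwidth to vary. We now fix the kernel, including its bandwidth. The deciding condition is that, for some integer $a\ge2$,

$$(9)\qquad \Phi(ak)\le e^{-k}\Phi(k)\qquad\text{for all sufficiently large }k.$$

This forces $\psi$ to decay exponentially, so $K$ must be real analytic.

Condition (9) holds for the usual analytic kernels. To see this, split the supremum in (8) at $u\le k$ to get

$$\Phi(k)\le\psi(u)+C(u/k)^{k-d}.$$

If $-\log\psi(r)$ is of exact order $r$, then $u=k/2$ and the bound $\Phi(k)\ge\psi(k)$ show that $-\log\Phi(k)$ is of exact order $k$. This covers the inverse multiquadrics $(1+|x|^2/\omega^2)^{-\alpha}$, $\alpha>0$. If $\psi(r)=O(\exp(-r^{1+\epsilon}))$, take $u=k^{1/(1+\epsilon/2)}$ for the upper bound and a fixed $r$ in (8) for the lower bound. Then $-\log\Phi(k)$ is of exact order $k\log k$. This covers every $G_\omega$. In both cases (9) holds for large $a$.

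LEMMA 2. *Let $K\in\mathcal K$ satisfy* (9). *There are a power of two $a_1$ and a constant $C$, depending only on $K$, with the following property. For every design in $Q$, every integer $k\ge d$ and every $\lambda\in[\Phi(a_1k)/2,\Phi(a_1k)]$,*

$$\operatorname{tr}S\le Ck^d,\qquad \|(I-S)q\|_n\le e^{-k}|q|_1\quad\text{for all }q\in\mathcal P_k .$$

Write $s=n\|f\|_n^2/\sigma^2$ for the total signal-to-noise ratio.

THEOREM 2. *Let $K\in\mathcal K$ satisfy* (9); *for example, let $K=G_\omega$ for any fixed $\omega$. There is a constant $C=C(K,d,M)$ such that, for every $M$-regular design, every $\sigma>0$ and every $f$,*

$$(10)\qquad \inf_{\lambda>0}R(K,\lambda;f)\le C\{R_*(f)+\sigma^2n^{-1}\log^d(e+s)\}.$$

For bounded $f$ and fixed $\sigma$, the remainder is $O(n^{-1}\log^dn)$. Condition (9) is also necessary, in a strong sense.

THEOREM 3. *Suppose $K\in\mathcal K$ does not satisfy* (9). *Then there is a sequence of equispaced grids, noise levels and polynomials $f$, with $1/2\le\|f\|_n\le2$ and $s\to\infty$, along which*

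$$\inf_{\lambda>0}R(K,\lambda;f)\ge c(d)>0,\qquad \inf_{\lambda>0}R(G_\omega,\lambda;f)\to0\quad\text{for every fixed }\omega .$$

Thus (10) holds if and only if (9) does. When (10) fails, it still fails with $\log^d(e+s)$ replaced by any function that is $o(s)$. Theorem 3 applies to every Matérn kernel, and also to infinitely differentiable kernels in $\mathcal K$ that are not analytic. The signals in its proof concentrate near the boundary, which the periodic model does not have.

**4. Data-driven choice of the smoothing parameter.** Suppose $\sigma$ is known. Let $\hat\lambda\in[0,\infty]$ minimize Mallows' criterion

$$(11)\qquad \|y-Sy\|_n^2+2\sigma^2n^{-1}\operatorname{tr}S,$$

with $S$ defined by continuity at the endpoints, and let $\hat f^*$ be the resulting fit. The matrices $S$ form a closed family of ordered linear smoothers: they commute, lie between $0$ and $I$, and decrease with $\lambda$. As in Lin and Brown (2004), we can therefore use the following result of Kneip (1994); see also Künzel, Pollard and Yang (2014).

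LEMMA 3. *There is an absolute constant $C$ such that, for every kernel, design and $f$,*

$$E\|\hat f^*-f\|_n^2\le C\Big\{\inf_\lambda R(K,\lambda;f)+\sigma^2/n\Big\}.$$

THEOREM 4. *Let $K\in\mathcal K$ satisfy* (9).

(a) *For $M$-regular designs,* (10) *holds with $E\|\hat f^*-f\|_n^2$ on the left.*

(b) *Fix $\sigma$ and a ball in the Hölder space of order $\alpha>0$ on $Q$. Then $E\|\hat f^*-f\|_n^2\le Cn^{-2\alpha/(2\alpha+d)}$, uniformly over this ball and over all designs in $Q$.*

By part (a), a one-dimensional search with a single Gaussian kernel competes with the oracle over all of $\mathcal K$. Part (b) is a by-product. It gives the minimax rate of Stone (1982) adaptively, with no logarithmic factor and no restriction on $\alpha$ or on the design.

**5. Prediction under random design.** Now let the inputs be drawn independently from a distribution $P$ on $Q$, independently of the errors, and let $n\ge2$. We measure the error in the norm $\|\cdot\|_P$ of $L_2(P)$ and write $R^P(K,\lambda;f)=E\|\hat f-f\|_P^2$. The counterpart of (6) is

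$$R^P_{\rm pol}(f)=\inf_{k\ge1}\Big\{\min_{q\in\mathcal P_k}\|f-q\|_P^2+\sigma^2\min(k^d/n,1)\Big\}.$$

When $|f|\le B$, define an estimator $\tilde f$ as follows. Solve (2) on the first $\lceil n/2\rceil$ observations for each $\lambda=\Phi(2^jd)$, $0\le j\le\log_2n$. Truncate each solution to $[-B,B]$. Keep the one with the smallest squared error on the remaining observations.

THEOREM 5. *Let $P$ have a density bounded by $M$.*

(a) *Let $0<\gamma<1$. There is a constant $C=C(d,M,\gamma)$ such that*

$$R^P_{\rm pol}(f)\le C\{R^P(K,\lambda;f)+\sigma^2/n\}$$

*for all $f\in L_2(P)$ and all $K\in\mathcal K$ and $\lambda>0$ with $E\operatorname{tr}S\le(1-\gamma)n$.*

(b) *If $|f|\le B$ and $\tilde f$ is computed from a kernel $K\in\mathcal K$ satisfying* (9), *then, with $C=C(K,d,M,B/\sigma)$,*

$$E\|\tilde f-f\|_P^2\le C\{R^P_{\rm pol}(f)+\sigma^2n^{-1}\log^dn\}.$$

In particular, the estimator based on any one Gaussian kernel satisfies

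$$(12)\qquad E\|\tilde f-f\|_P^2\le C\Big\{\inf_{K,\lambda}R^P(K,\lambda;f)+\sigma^2n^{-1}\log^dn\Big\},$$

where the infimum is over all fits from $\mathcal K$ with at most $(1-\gamma)n$ expected degrees of freedom. The density need not be smooth or bounded below, and no regularity of its support is required.

**6. Summary and discussion.** For each regression function separately, the best kernel in $\mathcal K$, the Gaussian kernel and polynomial least squares have risks of the same order. Apart from a nearly parametric remainder, only the smoothing parameter needs to be tuned, and the kernels for which this is true are exactly those satisfying (9). This explains the success of the Gaussian kernel without reference to a smoothness class.

The results have limits. The constants depend on the dimension and are not optimized. The oracle inequalities do not cover anisotropic kernels or designs on lower-dimensional sets. The oracle may use $f$ but not the realized noise. In (12) our estimator is truncated while its competitors are the ordinary solutions of (2), and nearly interpolating competitors are excluded; Theorems 1–4 need neither qualification. Finally, the values of $\lambda$ in Lemma 2 are at most exponentially small in $k$. The results concern the risk of the exact solution, and do not answer the objections of Karvonen and Oates (2026) about conditioning and posterior variances.

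**7. Proofs.** Let $e_\xi(x)=e^{i\xi\cdot x}$, and let $\langle\cdot,\cdot\rangle$ be the complex inner product belonging to $\|\cdot\|_n$. For integrable $\varphi\ge0$ on $\mathbb R^d$, put

$$T[\varphi]v=\int\varphi(\xi)\langle v,e_\xi\rangle e_\xi\,d\xi .$$

This matrix is positive semidefinite, increases with $\varphi$ and has trace $\int\varphi$. We regard $\psi$ also as a radial function on $\mathbb R^d$, so that $Tv=\kappa\langle v,1\rangle1+T[\psi]v$. Let $\chi_r$ be the indicator of $\{|\xi|\le r\}$. We begin with three elementary facts.

First, for an $M$-regular design,

$$(13)\qquad \|T[\chi_r]\|\le C\max(1,r^d/n).$$

By monotonicity we may assume $r\ge n^{1/d}$. Bound $\chi_r$ by $\exp(1-|\xi|^2/r^2)$. The resulting matrix has entries $Cr^dn^{-1}\exp(-r^2|x_i-x_j|^2/4)$, and by regularity its row sums are at most $Cr^d/n$.

Second, on $[0,\eta]^d$ the function $e_\xi$ differs from its Taylor polynomial of degree $L-1$ by at most

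$$(14)\qquad (\sqrt d\,\eta|\xi|)^L/L!\le e^{-L}(8d\eta|\xi|/L)^L .$$

Third, for $0<\delta\le1$ and an integer $L\ge1$, define

$$w(x)=\prod_{l=1}^d\frac{\sin(\delta x^{(l)}/2)}{\delta x^{(l)}/2},\qquad g_j=w\,e_{\delta j},\quad j\in\{-L,\dots,L\}^d,$$

where $x^{(l)}$ is the $l$th coordinate of $x$. Then $g_j$ is the average of $e_\xi$ over the cube $\delta(j+[-1/2,1/2]^d)$. These cubes have disjoint interiors and lie in the ball of radius $2d\delta L$. By the Cauchy–Schwarz inequality, for every design,

$$(15)\qquad \langle T[\chi_{2d\delta L}]v,v\rangle\ge\delta^d\sum_j|\langle v,g_j\rangle|^2 .$$

We will combine this with the matrix inequality $T\ge\psi(r)T[\chi_r]$.

The next lemma collects two Remez inequalities. The discrete one follows the argument of Yomdin (2011).

LEMMA 4. *There are an integer $\beta\ge2d$ and a constant $c_0>0$, depending only on $d$ and $M$, such that the following hold for $k\ge1$ and $q\in\mathcal P_k$. If $P$ has density at most $M$, then $|q|_1\le e^{(\beta-1)k}\|q\|_P$. If the design is $M$-regular and $k\le c_0n^{1/d}$, then $|q|_1\le e^{(\beta-1)k}\|q\|_n$.*

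PROOF. Expansion in products of Chebyshev polynomials gives $|q|_1\le e^{Ck}\sup_Q|q|$. The inequality of Brudnyi and Ganzburg (1973) states that, for measurable $U\subset Q$,

$$\sup_Q|q|\le(4d/\operatorname{vol}U)^k\sup_U|q| .$$

It therefore suffices to bound below the volume of $U=\{x\in Q:|q(x)|\le t\}$, where $t$ is twice the relevant norm of $q$. In the first case $P(U)\ge3/4$, so $\operatorname{vol}U\ge3/(4M)$.

In the second case we may assume that $q$ is not constant. Divide $Q$ into cells of side $h=1/\lceil n^{1/d}\rceil$. At least $3n/4$ inputs lie in $U$, so the cells meeting $U$ have total volume at least $v_0=3\cdot2^{-d}/(4M)$. Each such cell either lies in $U$ or meets the zero set of $q^2-t^2$.

By Wongkew (1993), the points of $Q$ within distance $u$ of the zero set of a nonzero polynomial of degree $D$ have volume at most $C_d\sum_{j=1}^d(Du)^j$. The cells of the second kind thus have volume at most $Ckh\le Cc_0$. For small $c_0$ we get $\operatorname{vol}U\ge v_0/2$. □

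LEMMA 5. *There is an integer $A=A(d)\ge d$ such that, for every design, $K\in\mathcal K$, integer $k\ge1$ and $r>0$, the condition*

$$0<\lambda\le\psi(r)\{\min(1,r/k)/A\}^{Ak}$$

*implies $\|(I-S)q\|_n\le e^{-k}|q|_1$ for all $q\in\mathcal P_k$.*

PROOF. Let $L=A_1k$, with a large integer $A_1=A_1(d)$, and let $\delta=\min(1,r/k)/(4dA_1)$. Then $\delta\le1/4$ and $2d\delta L\le r$. We first approximate $q$ by a combination of the $g_j$.

The change of variables $t^{(l)}=\sin(\delta x^{(l)})/\delta$ maps $Q$ into $Q$. Its inverse is analytic on the polydisc $|t^{(l)}|\le2$, where $|x^{(l)}|\le3$ and $|w|\ge2^{-d}$. By Cauchy's estimates, $F(t)=q(x(t))/w(x(t))$ has real Taylor coefficients satisfying

$$|F_\nu|\le2^d3^k2^{-|\nu|}|q|_1 .$$

Let $F_L$ consist of the terms of degree at most $L$. Then $|F_L|_1\le4^d3^k|q|_1$. For large $A_1$ we also have, on $Q$,

$$|F-F_L|\le8^d3^k(2/3)^L|q|_1\le e^{-k}|q|_1/2 .$$

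Put $g(x)=w(x)F_L(t(x))$, so that $|g-q|\le e^{-k}|q|_1/2$ on $Q$. Writing the sines as exponentials gives $g=\sum z_jg_j$ with $\sum|z_j|\le Z:=\delta^{-L}4^d3^k|q|_1$.

The vector $v=(I-S)g$ solves $(T+\lambda I)v=\lambda g$. By (15),

$$\lambda\|v\|_n^2+\langle Tv,v\rangle=\lambda\langle g,v\rangle\le\lambda Z\left(\frac{\langle Tv,v\rangle}{\psi(r)\delta^d}\right)^{1/2}\le\langle Tv,v\rangle+\frac{\lambda^2Z^2}{4\psi(r)\delta^d}.$$

Hence $\|v\|_n\le e^{-k}|q|_1/2$ whenever $\lambda\le\psi(r)\delta^{d+2L}16^{-d}(9e^2)^{-k}$. The hypothesis implies this if $A$ is large enough. Since $\|I-S\|\le1$, the lemma follows. □

PROOF OF LEMMA 1. (a) Let $D=\max(A\beta,1/c_0)$ and $\ell=\lfloor\min(k,n^{1/d})/D\rfloor$. If $\ell=0$, the claim is empty for $c\le D^{-d}$. Otherwise it suffices to find $c\ell^d$ eigenvalues of the stated size. Choose $r$ with

$$\psi(r)\min(1,r/k)^k\ge\Phi(k)/2 .$$

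Suppose first that $r\ge2d\ell$. Take $\delta=1$ and $L=\ell$, and let $\Gamma v=\sum_j\langle v,g_j\rangle g_j$. The matrix $\Gamma$ has rank at most $N=(2\ell+1)^d$ and trace $N\|w\|_n^2\ge cN$. Its norm is at most $C$ by (13) and (15). It therefore has at least $c'N$ eigenvalues above $c'$, for some $c'=c'(d,M)>0$. The claim follows from $T\ge\psi(r)\Gamma\ge\Phi(k)\Gamma/2$.

Suppose next that $r<2d\ell$. Since $r\le\beta\ell$ and $A\beta\ell\le k$,

$$\Phi(k)/2\le\psi(r)(r/k)^k\le\psi(r)\{r/(A\beta\ell)\}^{A\beta\ell}.$$

Lemma 5 thus applies with $\beta\ell$ in place of $k$ and with $\lambda=\Phi(k)/2$. Together with Lemma 4 it gives

$$\|(I-S)q\|_n\le e^{-\beta\ell}|q|_1\le\|q\|_n/2,\qquad q\in\mathcal P_\ell .$$

Lemma 4 also shows that $\mathcal P_\ell$ embeds injectively in $\mathbb R^n$. So at least $\ell^d/d!$ eigenvalues of $S$ are at least $1/2$. The corresponding eigenvalues of $T$ are at least $\Phi(k)/2$.

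(b) The function $\psi^\flat=\min\{\psi,\psi(n^{1/d})\}$ is, almost everywhere, a positive mixture of the $\chi_r$ with $r\ge n^{1/d}$. Hence (13) gives $\|T[\psi^\flat]\|\le C\tau$. The trace of this matrix is $n\tau$, so at least $cn$ of its eigenvalues are at least $\tau/2$. Finally, $T\ge T[\psi^\flat]$.

(c) Put $\Pi=\Pi_{8dk}$. By (14) with $\eta=1$ and $L=8dk$,

$$(16)\qquad \int_{|\xi|\le k}\|(I-\Pi)e_\xi\|_n\,\psi(|\xi|)\,d\xi\le(2k)^de^{-8dk}\Phi(k)\le\Phi(k).$$

Thus $\|(I-\Pi)T[\psi\chi_k]\|\le\Phi(k)$. Moreover $\psi(1-\chi_k)\le\psi(k)\chi_{n^{1/d}}+\psi^\flat$, so

$$(17)\qquad \|T[\psi(1-\chi_k)]\|\le C\{\Phi(k)+\tau\}.$$

The term with $\kappa$ is annihilated by $I-\Pi$. □

PROOF OF THEOREM 1. Fix $K$ and $\lambda$, and write $R=R(K,\lambda;f)$ and $V=\operatorname{tr}S^2$. If $V<1/4$, then $\|S\|<1/2$ and $R\ge\|f\|_n^2/4\ge R_{\rm pol}(f)/4$. If $\tau\ge\lambda$, Lemma 1(b) gives $V\ge cn$, so $R\ge c\sigma^2\ge cR_{\rm pol}(f)$. We may therefore assume that $V\ge1/4$ and $\tau<\lambda$.

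Let $k\ge d$ be the least integer with $\Phi(k)\le\lambda$. If $k>d$, then $\Phi(k-1)>\lambda$, and Lemma 1(a) gives $V\ge c\lfloor c\min((k-1)^d,n)\rfloor$. Since also $V\ge1/4$, in all cases

$$\operatorname{rank}\Pi_{8dk}\le C\min(k^d,n)\le CV .$$

With $v=(I-S)f$ we have $f=v+Tv/\lambda$. Lemma 1(c) then yields

$$\|(I-\Pi_{8dk})f\|_n\le\{1+\lambda^{-1}\|(I-\Pi_{8dk})T\|\}\|v\|_n\le C\|v\|_n .$$

The last two displays give $R_{\rm pol}(f)\le CR$, which is the first inequality in (7). The second holds because $G_\omega\in\mathcal K$.

For the third, fix $k\geq 0$, put $\lambda=\omega^{1-2k}$ and let $\omega\to\infty$. We have

$$G_\omega(x-z)=G_\omega(x)G_\omega(z)\sum_{m\ge0}\frac{(x\cdot z)^m}{m!\,\omega^{2m}} .$$

Accordingly $T/\lambda=U(H_1+H_2)U$, where $U=\operatorname{diag}(G_\omega(x_i))\to I$, the matrix $H_1$ collects the terms with $m<k$, and $H_2\to0$. The matrix $H_1$ is positive semidefinite with the same range as $\Pi_k$, and its nonzero eigenvalues tend to infinity. Therefore

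$$I-S=U^{-1}(U^{-2}+H_2+H_1)^{-1}U^{-1}\to I-\Pi_k,$$

and the risk tends to the $k$th term in (6). □

PROOF OF LEMMA 2. Applying (9) at a large fixed multiple of $k$ shows that, for each $u>0$, there is an integer $a(u)\ge2$ with

$$(18)\qquad \Phi(a(u)k)\le e^{-uk}\Phi(k)\qquad\text{for all }k\ge d.$$

So there is a power of two $a_1$ with $\Phi(a_1k)\le A^{-Ak}\Phi(Ak)/2$ for all $k\ge d$. Choose $r$ attaining at least half the supremum that defines $\Phi(Ak)$. Then every $\lambda\le\Phi(a_1k)$ satisfies the hypothesis of Lemma 5. This proves the second assertion.

For the first, put $m=a_1k$. Use $S\le I$ on the range of $\Pi_{8dm}$ and $S\le T/\lambda$ on its orthogonal complement. By (16) and $\|(I-\Pi_{8dm})e_\xi\|_n\le1$,

$$\operatorname{tr}S\le(8dm)^d+\lambda^{-1}\Big\{\Phi(m)+\int_{|\xi|>m}\psi(|\xi|)\,d\xi\Big\}.$$

With $a=a(1)$, the integral is at most $\sum_{j\ge0}(2a^{j+1}m)^d\Phi(a^jm)$. By (18), $\Phi(a^jm)\le\exp(-a^{j-1})\Phi(m)$ for $j\ge1$, so the sum is at most $Cm^d\Phi(m)$. Since $\lambda\ge\Phi(m)/2$, we get $\operatorname{tr}S\le Ck^d$. □

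PROOF OF THEOREM 2. By Theorem 1 it suffices to bound the left side of (10) by a multiple of

$$R'=R_{\rm pol}(f)+\sigma^2n^{-1}\log^d(e+s).$$

Let $k_0$ attain (6), and put $k=\max(k_0,\lceil\log(e+s)\rceil)$. Lemma 4 gives $\operatorname{rank}\Pi_{k_0}\ge\min(k_0,\lfloor c_0n^{1/d}\rfloor)^d/d!$. Hence $\sigma^2\min(k^d/n,1)\le CR'$.

If $k>c_0n^{1/d}$, then $\sigma^2\le CR'$. The kernel is strictly positive definite, so the bias vanishes as $\lambda\to0$, and $\inf_\lambda R(K,\lambda;f)\le\sigma^2$.

Otherwise let $q\in\mathcal P_k$ have values $\Pi_kf$, and take $\lambda=\Phi(a_1\beta k)$. Lemmas 2 and 4 give $\operatorname{tr}S^2\le\operatorname{tr}S\le Ck^d$ and

$$\|(I-S)f\|_n\le\|f-q\|_n+e^{-\beta k}|q|_1\le\|(I-\Pi_{k_0})f\|_n+e^{-k}\|f\|_n .$$

Since $e^{-2k}\|f\|_n^2\le\sigma^2/n$, the risk is at most $CR'$. □

PROOF OF THEOREM 3. We construct one example for each integer $b\ge2$. In this proof $c$ and $C$ depend only on $d$. Put $N=500d^5b^2$ and $\eta=1/N$. Since (9) fails for $a=bdN$, there are arbitrarily large integers $m$ such that, with $k=dNm$,

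$$(19)\qquad \Phi(m)<e^m\Phi(bk).$$

Take such an $m$, large enough that $(2bk)^d\le e^m$ and that $c(bk)^d\ge1$ for the constant in Lemma 1(a) with $M=2^d$. Put $L=8d\eta bk=8d^2bm$.

We first choose $f$. The $j$th smallest zero of the Legendre polynomial of degree $Nm$ on $[0,1]$ is at most $\{\pi j/(2Nm)\}^2$ [Szegő (1975), Theorem 6.21.2]. By the choice of $N$, the first $L+1$ zeros are at most $\eta/(2d)$. In the Lagrange basis for the $Nm$ zeros, take the polynomials belonging to these first $L+1$. Their $d$-fold tensor products span a space $W\subset\mathcal P_k$ of dimension $(L+1)^d$.

Gauss quadrature is exact up to degree $2Nm-1$ in each variable. Hence

$$\int_Q\Big(\sum_lx^{(l)}\Big)f^2\,dx\le\frac\eta2\int_Qf^2\,dx,\qquad f\in W .$$

So at least half of $\int_Qf^2$ comes from the corner $Q'=[0,\eta]^d$. Since $\dim W>\dim\mathcal P_L$, we can choose $f\in W$ with $\int_Qf^2=1$ that is orthogonal to $\mathcal P_L$ in $L_2(Q')$. Then $\int_{Q'}(f-p)^2\ge1/2$ for all $p\in\mathcal P_L$.

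Take for the design a midpoint grid, which is $2^d$-regular. As the grid is refined, the discrete Gram matrices of $\mathcal P_k$ on $Q$ and on $Q'$ converge to the continuous ones. Also $\tau\le K(0)/n$. We can therefore choose $n\ge(bk)^d$ so that $\tau\le\Phi(bk)$, $1/2\le\|f\|_n\le2$ and

$$(20)\qquad \|(f-p)1_{Q'}\|_n\ge1/2\qquad\text{for all }p\in\mathcal P_L .$$

Define the noise level by $\sigma^2/n=(bk)^{-d}$.

If $\lambda\le\Phi(bk)$, Lemma 1(a) gives $\operatorname{tr}S^2\ge c(bk)^d$, so the risk is at least $c$.

If $\lambda>\Phi(bk)$, write $f=v+Tv/\lambda$ with $v=(I-S)f$. By (17), the frequencies above $bk$ contribute to $Tv/\lambda$ a vector of norm at most $C\|v\|_n$. For $|\xi|\le bk$, the Taylor error (14) on $Q'$ is at most

$$e^{-L}\{|\xi|/(bk)\}^L\le e^{-2m}\min(1,|\xi|/m)^m .$$

By (8) and (19), the rest of $Tv/\lambda$ therefore differs on $Q'$ from an element of $\mathcal P_L$ by at most

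$$(2bk)^de^{-2m}\Phi(m)\lambda^{-1}\|v\|_n\le\|v\|_n .$$

Now (20) gives $\|v\|_n\ge c$, so again the risk is at least $c$.

On the other hand, $R_*(f)\le R_{\rm pol}(f)\le\sigma^2k^d/n=b^{-d}$, and $s$ is within a factor of 4 of $(bk)^d$. By Theorem 2, $\inf_\lambda R(G_\omega,\lambda;f)\to0$ as $b\to\infty$. □

PROOF OF THEOREM 4. Part (a) follows from Theorem 2 and Lemma 3. For (b), Jackson's theorem provides $q\in\mathcal P_m$ with $\sup_Q|f-q|\le Cm^{-\alpha}$. This polynomial is bounded on $Q$, so $|q|_1\le Ce^{Cm}$. Lemma 2, with $k$ a large fixed multiple of $m$, gives

$$\inf_\lambda R(K,\lambda;f)\le C(m^{-2\alpha}+e^{-2m}+m^d/n).$$

Take $m=\lceil n^{1/(2\alpha+d)}\rceil$ and apply Lemma 3. □

PROOF OF THEOREM 5. Add an independent observation $(x_m,y_m)$, where $m=n+1$. Let $\mathbf K=(K(x_i-x_j))_{i,j\le m}$, and put

$$S'=\mathbf K(\mathbf K+n\lambda I)^{-1},\qquad D=\operatorname{diag}(1-S'_{ii}),\qquad w_{ij}=S'_{ij}/D_{ii}\quad(j\ne i).$$

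Thus $S'$ is the smoother for $m$ points with parameter $n\lambda/m$. If $y_i$ is replaced by its prediction from the other $n$ observations, the fit to all $m$ points equals the fit to those $n$. This gives the usual formula $\sum_{j\ne i}w_{ij}y_j$ for that prediction. Let

$$\Delta_i=f(x_i)-\sum_{j\ne i}w_{ij}f(x_j),$$

so that $((I-S')f)_i=D_{ii}\Delta_i$. By exchangeability, for every $i$,

$$R^P(K,\lambda;f)=b^2+\sigma^2V,\qquad b^2=E\Delta_i^2,\qquad V=E\sum_{j\ne i}w_{ij}^2 .$$

(a) We first bound $V$ below. Interlacing of eigenvalues gives $\operatorname{tr}S'\le\operatorname{tr}S+1$, so $E\operatorname{tr}D\ge\gamma m/2$. Since $0\le D\le I$, we have $\operatorname{tr}D\ge\gamma m/4$ with probability at least $\gamma/4$. On that event, at least $\gamma m/8$ indices have $D_{ii}\ge\gamma/8$.

Call $i$ crowded if more than $M_1$ other inputs lie within $m^{-1/d}$ of $x_i$ in the maximum norm. This has probability at most $2^dM/M_1$. For large $M_1=M_1(d,M,\gamma)$, the probability that more than $\gamma m/16$ indices are crowded is at most $\gamma/8$. So with probability at least $\gamma/8$, at least $\gamma m/16$ uncrowded indices have $D_{ii}\ge\gamma/8$. These inputs form an $M_2$-regular design, with $M_2=M_2(d,M,\gamma)$.

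Apply Lemma 1(a) to this smaller design. By interlacing, on the same event the matrix $H=D^{1/2}\mathbf KD^{1/2}/(n\lambda)$ has at least $J_k=\lfloor c\min(k^d,n)\rfloor$ eigenvalues that are at least $c_1\Phi(k)/\lambda$. Here $c,c_1$ depend only on $d,M,\gamma$. If $\Phi(k)>2\lambda/c_1$, then

$$\Omega=D^{-1/2}(I-S')D^{-1/2}=(D+H)^{-1}$$

has at least $J_k$ eigenvalues that are at most $1/2$. But $\Omega$ has unit diagonal, and $\Omega_{ij}^2=w_{ij}w_{ji}$ for $i\ne j$. Hence

$$J_k/4\le\operatorname{tr}(I-\Omega)^2\le\sum_{i\ne j}w_{ij}^2 .$$

Taking expectations gives $mV\ge\gamma J_k/32$. Now let $k\ge d$ be the least integer with $\Phi(k)\le2\lambda/c_1$. Applying the last bound to $k-1$ when $k>d$, we obtain

$$(21)\qquad \min(k^d/n,1)\le C(V+1/n).$$

We turn to the bias. Let $g$ be the solution of (2) for the first $n$ inputs and noiseless responses, and let $r=(I-S)f$ be its residual vector. Then $g=(n\lambda)^{-1}\sum_{i\le n}r_iK(\cdot-x_i)$. Therefore

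$$Eg=T_Pu/\lambda,\qquad u(x)=E(r_1\mid x_1=x),$$

where $T_P$ is the integral operator with kernel $K$ on $L_2(P)$. Jensen's inequality gives $\|Eg-f\|_P\le b$ and $\|u\|_P^2\le E|r|^2/n$, where $|r|$ is the Euclidean norm.

Replacing $f(x_m)$ by $g(x_m)$ turns the residual vector $(I-S')f$ into $(r,0)$. Hence $|r|\le|(I-S')f|+|\Delta_m|$, and

$$E|r|^2\le2(m+1)b^2\le6nb^2 .$$

Let $\Pi$ project $L_2(P)$ onto $\mathcal P_{8dk}$. The bound (16) holds equally in the norm $\|\cdot\|_P$. By Plancherel's theorem, the frequencies above $k$ contribute to $T_P$ an operator of norm at most $(2\pi)^dM\psi(k)$. Thus $\|(I-\Pi)T_P\|\le C\Phi(k)\le C\lambda$, and

$$\|(I-\Pi)f\|_P\le b+C\|u\|_P\le Cb .$$

Together with (21), this proves (a).

(b) We use a leave-one-out argument of the kind found in Forster and Warmuth (2002) and Mourtada, Vaškevičius and Zhivotovskiy (2021). Condition on the inputs. If $S'_{ii}\le1/2$, the mean squared error of the prediction of $f(x_i)$, truncated or not, is at most

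$$4((I-S')f)_i^2+4\sigma^2\sum_j(S'_{ij})^2 .$$

Otherwise the truncated prediction has squared error at most $4B^2\le8B^2S'_{ii}$. Average over $i$ and apply Lemma 2 to $S'$, noting that $n\lambda/m\in[\lambda/2,\lambda]$. For $\lambda=\Phi(a_1k)$ and any $q\in\mathcal P_k$, the truncated fit has prediction risk at most

$$(22)\qquad 8\|f-q\|_P^2+8e^{-2k}|q|_1^2+C(\sigma^2+B^2)k^d/n .$$

We use this with $\lceil n/2\rceil$ in place of $n$.

Next consider the selection step, which is standard. Condition on the training data, and let $f_1,\dots,f_J$ be the candidates. For a new observation put $Z_j=(y-f_j(x))^2-(y-f(x))^2$. With $t=1/(8\sigma^2+6B^2)$, integrating out the Gaussian error gives

$$Ee^{-tZ_j}\le E\exp\{-\tfrac34t(f_j(x)-f(x))^2\}\le\exp\{-\tfrac12t\|f_j-f\|_P^2\}.$$

The second step uses $e^{-z}\le1-2z/3$ on $[0,1/2]$. If $\bar Z_j$ is the average over the $n_2=\lfloor n/2\rfloor$ validation points, it follows that

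$$E\max_j\{\tfrac12\|f_j-f\|_P^2-\bar Z_j\}\le(\log J)/(tn_2).$$

The selected index minimizes $\bar Z_j$, and $E\bar Z_j=\|f_j-f\|_P^2$. Therefore

$$(23)\qquad E\|\tilde f-f\|_P^2\le2\min_j\|f_j-f\|_P^2+2(\log J)/(tn_2).$$

Finally, fix $k_0\ge1$ and let $q$ be the projection of $f$ onto $\mathcal P_{k_0}$ in $L_2(P)$. Lemma 4 gives $|q|_1\le Be^{\beta k_0}$. Let $k$ be the least number of the form $2^id$, $i\geq0$, that is at least $\beta k_0+\log n$. If $a_12^i\le n$, then $\Phi(a_1k)$ is a candidate value of $\lambda$, and (22) and (23) give

$$E\|\tilde f-f\|_P^2\le C\{\|f-q\|_P^2+\sigma^2(k_0^d+\log^dn)/n\}.$$

If $a_12^i>n$, then $k^d/n\ge c$, and the same bound follows from $\|\tilde f-f\|_P^2\le4B^2\le C\sigma^2$. This last inequality also allows $k_0^d/n$ to be replaced by $\min(k_0^d/n,1)$. Taking the infimum over $k_0$ proves (b). □
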